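\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\ac}{\mathsf{ac}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\DDD}{\mathbb{D}}
\newcommand{\LOC}{\mathbb{LOC}}
\newcommand{\bbbb}{\mathfrak{b}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\dddd}{\mathfrak{d}}
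\newcommand{\tttt}{\mathfrak{t}}
\newcommand{\re}{\upharpoonright}

\begin{document}

\title{Small completely Baire filters need not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Filters are on $\omega$, and they carry the topology inherited from $2^\omega$. Consider the following statements.
\begin{enumerate}
\item $\cof([\dddd]^\omega)=\dddd$.
\item Some non-meager $\Pp$-filter has character at most $\dddd$.
\item Some completely Baire filter is the union of at most $\dddd$ analytic subspaces.
\item There exists a non-meager $\Pp$-filter.
\end{enumerate}
The implications $(1)\rightarrow(2)\rightarrow(3)\rightarrow(4)$ hold in $\ZFC$. Whether $(4)$ is a theorem of $\ZFC$ is an old question of Just, Mathias, Prikry and Simon, which we do not settle. We will show that $(2)$ and $(3)$ can fail, and that each failure is equiconsistent with the existence of a cardinal $\lambda$ of uncountable cofinality such that $\cof([\lambda]^\omega)>\lambda$. In particular, starting from a measurable $\kappa$ of Mitchell order $\kappa^{++}$, we will obtain a model in which $\bbbb=\dddd<\cccc$ and no completely Baire filter is the union of fewer than $\cccc$ analytic subspaces. The main tool is a Luzin-type theorem for analytic linked families, which holds after iterating Hechler forcing or localization forcing.
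\end{abstract}

\maketitle

\section{Introduction}

By \emph{space} we mean separable metrizable space. By \emph{filter} we mean a proper filter on $\omega$ that contains the cofinite sets, viewed as a subspace of $2^\omega$. We will write $x\subseteq^\ast y$ when $x\setminus y$ is finite. A filter $\FF$ is a \emph{$\Pp$-filter} if each countable $C\subseteq\FF$ has a \emph{pseudointersection} in $\FF$, that is, some $z\in\FF$ such that $z\subseteq^\ast x$ for all $x\in C$. The \emph{character} $\chi(\FF)$ is the least size of a set $B\subseteq\FF$ such that each member of $\FF$ almost contains a member of $B$. We denote by $\cof([\lambda]^\omega)$ the least size of a $\subseteq$-cofinal family of countable subsets of $\lambda$. Our references for cardinal invariants are \cite{bj} and \cite{blass}.

A space is \emph{completely Baire} (briefly, $\CB$) if all of its closed subspaces are Baire. Medini and Zdomskyy \cite{mz} studied this property together with two stronger ones, the Miller property and the Cantor-Bendixson property, and separated them in $\ZFC$. For filters, the three properties coincide. The following is part of Theorem 10 in \cite{kmz}, and its first equivalence comes from \cite{marciszewski}.

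\begin{theorem}[Marciszewski; Kunen, Medini, Zdomskyy]\label{kmz}
A filter is a non-meager $\Pp$-filter if and only if it is $\CB$, if and only if it has the Cantor-Bendixson property, if and only if it has the Miller property, if and only if it is countable dense homogeneous.
\end{theorem}

No filter is Polish, so a filter of this kind lies strictly between the two ends of the hierarchy of \cite{mz}. Whether one exists in $\ZFC$ was asked in \cite{jmps}, and the question is still listed as open in \cite{medini}. The classical partial answer is the following (see also Section 4.4.C in \cite{bj}).

\begin{theorem}[Just, Mathias, Prikry, Simon]\label{jmps}
If $\tttt=\bbbb$, or $\bbbb<\dddd$, or $\cof([\dddd]^\omega)=\dddd$, then there exists a non-meager $\Pp$-filter.
\end{theorem}

The equality $\cof([\dddd]^\omega)=\dddd$ can fail only if there are inner models with large cardinals. When it holds, the filter can be taken to have character at most $\dddd$ (see Proposition \ref{small}). Moreover, non-meager filters of character $\bbbb$ exist in $\ZFC$ (see Theorem 9.10 in \cite{blass}). It is therefore natural to hope for a $\ZFC$ construction of a non-meager $\Pp$-filter of character at most $\dddd$. We will prove that, granted large cardinals, there is no such construction.

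Our result is in fact topological. Cardinality cannot tell uncountable $\CB$ spaces apart, since by \cite{mz} all of them have size $\cccc$. We will use the following finer measure of the distance from being Polish.

\begin{definition}
The \emph{analytic covering number} $\ac(X)$ of a space $X$ is the least size of a cover of $X$ by analytic subspaces.
\end{definition}

Section 2 contains the main results, and Section 3 contains the $\ZFC$ facts that they rely on. In Section 4, we will recall what is needed about iterations of Suslin posets. In Section 5, we will prove the Luzin-type theorem, and in Section 6 we will apply it to $\Pp$-filters.

The closest earlier result that we know of is the theorem of Baumgartner and Dordal \cite{bd} that the Hechler model has no towers of length $\bbbb$. As observed in \cite{bfv}, it follows that every tower in that model generates a meager filter. Judah and Shelah \cite{js} obtained related results for iterations of Suslin ccc posets, and we will use their absoluteness theorem. Theorem \ref{luzin} goes beyond these results in two ways: it applies to every non-meager set, and it treats arbitrary analytic linked families in place of pseudointersections.

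We stress that the question of \cite{jmps} remains open. Our models contain $\Pp$-points (see Proposition \ref{ppoint}). What we show is that, in the model of Corollary \ref{concrete}, every non-meager $\Pp$-filter is as large as possible.

\section{The main results}

We denote Hechler forcing by $\DDD$ and localization forcing by $\LOC$ (see Section 4). The null ideal is denoted by $\NN$.

\begin{theorem}\label{model}
Let $\lambda$ be a regular uncountable cardinal, let $\SSS$ be $\DDD$ or $\LOC$, and force with the finite support iteration of $\SSS$ of length $\lambda$. The following hold in the extension.
\begin{enumerate}
\item\label{values} $\bbbb=\dddd=\lambda$. If $\SSS=\LOC$ then $\add(\NN)=\cof(\NN)=\lambda$.
\item\label{lower} Every $\CB$ filter $\FF$ satisfies $\chi(\FF)\geq\ac(\FF)\geq\cof([\lambda]^\omega)$.
\item\label{exact} If $2^\omega\leq\lambda$ in the ground model, then every $\CB$ filter $\FF$ satisfies $\chi(\FF)=\ac(\FF)=\cccc$.
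\end{enumerate}
\end{theorem}
\begin{proof}
Item (\ref{values}) is standard (see Section 4). Item (\ref{lower}) follows from Theorem \ref{kmz}, Proposition \ref{bounds} and Theorem \ref{cover}, because subsets of a filter are linked. Now assume that $2^\omega\leq\lambda$ in the ground model. There we have
$$
\lambda^\omega=\cof([\lambda]^\omega)\cdot 2^\omega=\cof([\lambda]^\omega).
$$
Counting nice names shows that $\cccc$ in the extension is at most this cardinal. So (\ref{exact}) follows from (\ref{lower}), Lemma \ref{ccc} and the inequality $\chi(\FF)\leq\cccc$.
\end{proof}

The next theorem identifies exactly the ground models over which small $\CB$ filters can be eliminated by ccc forcing.

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item\label{pcf} There exists a cardinal $\lambda$ of uncountable cofinality with $\cof([\lambda]^\omega)>\lambda$.
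\item\label{noanalytic} Some ccc poset forces that no $\CB$ filter is the union of at most $\cof(\NN)$ analytic subspaces.
\item\label{nocharacter} Some ccc poset forces that every $\Pp$-filter of character at most $\dddd$ is meager.
\end{enumerate}
In particular, the negation of each of the statements $(2)$ and $(3)$ in the abstract is equiconsistent with condition $(\ref{pcf})$.
\end{theorem}
\begin{proof}
Assume (\ref{pcf}). By Lemma \ref{regular}, we can take $\lambda$ to be regular. Theorem \ref{model} with $\SSS=\LOC$, together with Lemma \ref{ccc}, yields (\ref{noanalytic}).

The implication $(\ref{noanalytic})\rightarrow(\ref{nocharacter})$ follows from Theorem \ref{kmz}, Proposition \ref{bounds} and the inequality $\dddd\leq\cof(\NN)$.

Finally, assume (\ref{nocharacter}). By Proposition \ref{small}, the extension satisfies $\cof([\dddd]^\omega)>\dddd$. Since $\dddd$ has uncountable cofinality, Lemma \ref{ccc} shows that this cardinal witnesses (\ref{pcf}) in the ground model.
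\end{proof}

\begin{corollary}\label{concrete}
Relative to a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$, the following are simultaneously consistent.
\begin{itemize}
\item $\add(\NN)=\cof(\NN)=\aleph_{\omega+1}$ and $\cccc=\aleph_{\omega+2}$.
\item No $\CB$ filter is the union of fewer than $\cccc$ analytic subspaces.
\item No filter of character less than $\cccc$ contains a non-meager $\Pp$-filter.
\end{itemize}
\end{corollary}
\begin{proof}
By a theorem of Gitik \cite{gitik}, we can start from a model in which $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+2}$. Let $\lambda=\aleph_{\omega+1}$. Then $2^\omega<\lambda$ and $\cof([\lambda]^\omega)=\lambda^\omega=\aleph_{\omega+2}$. Theorem \ref{model} with $\SSS=\LOC$ gives the first two items. A filter $\GG$ is the union of $\chi(\GG)$ analytic linked families by Proposition \ref{bounds}, so the third item follows from Theorem \ref{cover}.
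\end{proof}

\section{ZFC results}

Given an infinite $x\subseteq\omega$, let $e_x\in\omega^\omega$ be its increasing enumeration. We will use the following theorem from \cite{talagrand} (see also Section 4.1 in \cite{bj}).

\begin{theorem}[Talagrand]\label{talagrand}
A filter $\FF$ has the Baire property if and only if it is meager, if and only if $\{e_x:x\in\FF\}$ is $\leq^\ast$-bounded.
\end{theorem}

\begin{proposition}\label{bounds}
Every filter $\FF$ satisfies $\ac(\FF)\leq\chi(\FF)$. If $\FF$ is non-meager then $\bbbb\leq\ac(\FF)$.
\end{proposition}
\begin{proof}
For $z\in\FF$, the set $\{x:z\subseteq^\ast x\}$ is a $\sigma$-compact subspace of $\FF$. This gives the first inequality. An analytic $A\subseteq\FF$ generates an analytic filter, so $\{e_x:x\in A\}$ is bounded by Theorem \ref{talagrand}. Since a union of fewer than $\bbbb$ bounded sets is bounded, the same theorem gives the second inequality.
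\end{proof}

\begin{proposition}\label{small}
If $\cof([\dddd]^\omega)=\dddd$, then some non-meager $\Pp$-filter has character at most $\dddd$.
\end{proposition}
\begin{proof}
By Theorem \ref{jmps}, fix a non-meager $\Pp$-filter $\FF$. Also fix a dominating family $D$ of size $\dddd$. For each $f\in D$, use Theorem \ref{talagrand} to pick $x_f\in\FF$ with $e_{x_f}\not\leq^\ast f$. Let $B_0=\{x_f:f\in D\}$.

Given $B_\xi\subseteq\FF$ of size at most $\dddd$, choose a cofinal family of at most $\dddd$ countable subsets of $B_\xi$. Obtain $B_{\xi+1}$ by adding to $B_\xi$ a pseudointersection in $\FF$ of each member of this family. Take unions at limit stages.

The set $B_{\omega_1}$ has size at most $\dddd$, and each of its countable subsets has a pseudointersection in $B_{\omega_1}$. So it generates a $\Pp$-filter of character at most $\dddd$. This filter contains $B_0$, hence it is non-meager by Theorem \ref{talagrand}.
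\end{proof}

The last two lemmas of this section are well known.

\begin{lemma}\label{ccc}
Let $\lambda$ be an uncountable cardinal. Forcing with a ccc poset does not change $\cof([\lambda]^\omega)$.
\end{lemma}
\begin{proof}
For each name $\dot{a}$ for a countable subset of $\lambda$, the ground model has a countable $b\subseteq\lambda$ such that $\Vdash\dot{a}\subseteq b$. Hence cofinal families of the ground model remain cofinal. Conversely, applying this to names for the members of a new cofinal family produces a cofinal family in the ground model that is no larger.
\end{proof}

\begin{lemma}\label{regular}
If some cardinal $\lambda$ of uncountable cofinality satisfies $\cof([\lambda]^\omega)>\lambda$, then the least such $\lambda$ is regular.
\end{lemma}
\begin{proof}
Suppose that the least such $\lambda$ is singular. For every infinite cardinal $\nu<\lambda$ we have $\nu^+<\lambda$, so $\cof([\nu^+]^\omega)\leq\nu^+$ by minimality. Every countable subset of $\lambda$ is contained in one of these $\nu^+$. Therefore $\cof([\lambda]^\omega)\leq\lambda$, a contradiction.
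\end{proof}

\section{Preliminaries about Suslin iterations}

Nothing in this section is new. The conditions of $\DDD$ are the pairs $\langle s,f\rangle\in\omega^{<\omega}\times\omega^\omega$. We set $\langle t,h\rangle\leq\langle s,f\rangle$ if $s\subseteq t$, $f\leq h$ pointwise, and $f(n)\leq t(n)$ whenever $|s|\leq n<|t|$.

The conditions of $\LOC$ are the pairs $\langle s,F\rangle$, where $s$ is a finite sequence with $s(n)\in[\omega]^{\leq n}$ for $n<|s|$, and $F\subseteq\omega^\omega$ satisfies $2|F|\leq|s|$. We set $\langle t,H\rangle\leq\langle s,F\rangle$ if $s\subseteq t$, $F\subseteq H$, and $f(n)\in t(n)$ whenever $f\in F$ and $|s|\leq n<|t|$.

From now on, $\SSS$ denotes one of these two posets, and $s$ is called the \emph{stem} of the condition. The set of conditions, the order and the compatibility relation are Borel. Two conditions with the same stem are compatible. A generic filter is recovered from the union of its stems, which we call the generic real. Both posets add dominating reals.

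Let $M$ be a transitive model of $\ZFC$, and let $T\in M$ be a set of ordinals. We denote by $\PPP_T^M$ the finite support iteration of $\SSS$ along $T$, as computed in $M$. A generic filter for $\PPP_T^M$ is determined by its sequence $g=\langle g_\xi:\xi\in T\rangle$ of generic reals, and we will say that such a sequence is \emph{generic over $M$}. The following theorem collects standard facts about iterations of Suslin ccc posets (see \cite{js} and Section 3.6 in \cite{bj}, and see \cite{bf} for the inductive steps behind the first item).

\begin{theorem}[Judah, Shelah]\label{suslin}
Let $N$ be a transitive model of $\ZFC$, let $T\in N$ be a set of ordinals, and let $g=\langle g_\xi:\xi\in T\rangle$ be generic over $N$.
\begin{enumerate}
\item\label{restrict} If $M\subseteq N$ is a transitive model of $\ZFC$, $S\in M$ and $S\subseteq T$, then $g\re S$ is generic over $M$.
\item\label{factor} For each ordinal $\gamma$, the sequence $g\re(T\setminus\gamma)$ is generic over $N[g\re(T\cap\gamma)]$.
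\item\label{support} Each real of $N[g]$ belongs to $N[g\re S]$ for some $S\subseteq T$ that belongs to $N$ and is countable in $N$.
\end{enumerate}
\end{theorem}

Given $p\in\PPP_T^M$ and a function $\tau$ on the finite set $\dom(p)$, we will say that $p$ is \emph{determined by $\tau$} if $p\re\xi$ forces that $p(\xi)$ has stem $\tau(\xi)$, for each $\xi\in\dom(p)$.

\begin{lemma}\label{determined}
The determined conditions are dense in $\PPP_T^M$. Two conditions determined by the same function are compatible.
\end{lemma}
\begin{proof}
The first claim is proved by induction on $\xi=\max\dom(p)$. Extend $p\re\xi$ so that it decides the stem of $p(\xi)$, then use the inductive hypothesis to extend it further to a determined condition.

For the second claim, let $p$ and $q$ be determined by $\tau$. We define a common extension $r$ by recursion on $\xi\in\dom(\tau)$. If $r\re\xi$ extends both $p\re\xi$ and $q\re\xi$, then it forces that $p(\xi)$ and $q(\xi)$ have the same stem. So we can let $r(\xi)$ be a name for a common extension of these two conditions.
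\end{proof}

For the rest of the article, fix a regular uncountable cardinal $\lambda$ and a sequence $g=\langle g_\xi:\xi<\lambda\rangle$ that is generic over the ground model $V$. Write $V_\gamma=V[g\re\gamma]$ for $\gamma\leq\lambda$.

In $V_\lambda$, any set of fewer than $\lambda$ reals is contained in some $V_\gamma$ with $\gamma<\lambda$. Hence $\bbbb=\dddd=\lambda$. If $\SSS=\LOC$, then Bartoszy\'nski's characterizations by slaloms (see Section 2.3 in \cite{bj}) give $\add(\NN)=\cof(\NN)=\lambda$.

\begin{lemma}\label{comeager}
Let $\gamma<\lambda$. In $V_\lambda$, the Cohen reals over $V_\gamma$ form a comeager subset of $2^\omega$.
\end{lemma}
\begin{proof}
Since the iteration has finite support, $V_{\gamma+\omega}$ contains a Cohen real $c$ over $V_\gamma$. The next step adds a dominating real over $V_\gamma[c]$. By a theorem of Truss \cite{truss}, it follows that a single meager set covers all the meager sets coded in $V_\gamma$.
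\end{proof}

\section{A Luzin-type theorem for linked families}

Recall that $A\subseteq 2^\omega$ is \emph{linked} if $x\cap y$ is infinite for all $x,y\in A$. When $A$ is the analytic set with code $a$, the statement ``$A$ is linked'' is $\Pi^1_1$ in $a$, and ``$x\in A$'' is $\Sigma^1_1$ in $x$ and $a$. So both are absolute between transitive models of $\ZFC$.

The following lemma is the heart of the proof. It extends to iterations the complementation trick from Sierpi\'nski's proof that ultrafilters lack the Baire property. The point is that complementing a Cohen real does not change the model that it generates, so it does not change the iteration that comes afterwards.

\begin{lemma}\label{flip}
Let $M$ be a transitive model of $\ZFC$, and let $T\in M$ be a set of ordinals. Assume that $x\in 2^\omega$ is a Cohen real over $M$, and that $h=\langle h_\xi:\xi\in T\rangle$ is generic over $M[x]$. Then $x$ does not belong to any analytic linked family coded in $M[h]$.
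\end{lemma}
\begin{proof}
By Theorem \ref{suslin}(\ref{restrict}), every sequence indexed by $T$ that is generic over $M[x]$ is generic over $M$. Let $a\in M[h]$ code an analytic linked family, and let $\dot{a}\in M$ be a $\PPP_T^M$-name for $a$. Denote by $\varphi(v)$ the following statement in the forcing language of $\PPP_T^{M[x]}$.
\begin{quote}
The analytic set coded by the value of $\dot{a}$ under the generic sequence is linked, and it contains $v$.
\end{quote}
Apart from $v$, the parameters of $\varphi$ are $\dot{a}$ and $\PPP_T^M$, which belong to $M$.

Suppose that $x$ belongs to the set coded by $a$. By absoluteness and Lemma \ref{determined}, there exist $p\in\PPP_T^{M[x]}$ and $\tau$ such that, in $M[x]$, the condition $p$ is determined by $\tau$ and it forces $\varphi(\check{x})$. Being a finite function from ordinals to hereditarily finite sets, $\tau$ belongs to $M$.

Let $\dot{p}\in M$ be a Cohen name such that $\dot{p}[x]=p$. By the forcing theorem for Cohen forcing over $M$, there exists $n\in\omega$ with the following property.
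\begin{itemize}
\item[$(\ast)$] Whenever $y$ is a Cohen real over $M$ such that $y\re n=x\re n$, the model $M[y]$ satisfies that $\dot{p}[y]$ is a condition of $\PPP_T^{M[y]}$ that is determined by $\tau$ and forces $\varphi(\check{y})$.
\end{itemize}

Define $y\in 2^\omega$ by setting $y(k)=x(k)$ for $k<n$ and $y(k)=1-x(k)$ for $k\geq n$. Then $y$ is the image of $x$ under an automorphism of Cohen forcing that belongs to $M$. So $y$ is a Cohen real over $M$ and $M[y]=M[x]$. In particular $\PPP_T^{M[y]}=\PPP_T^{M[x]}$.

By $(\ast)$, the condition $q=\dot{p}[y]$ of this poset is determined by $\tau$ and it forces $\varphi(\check{y})$. By Lemma \ref{determined}, the conditions $p$ and $q$ have a common extension. This extension forces that one linked family contains both $x$ and $y$, which is impossible because $x\cap y\subseteq n$.
\end{proof}

\begin{theorem}\label{luzin}
In $V_\lambda$, every non-meager $X\subseteq 2^\omega$ has a subset $L$ of size $\lambda$ such that $L\cap A$ is countable for every analytic linked family $A$.
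\end{theorem}
\begin{proof}
Working in $V_\lambda$, we will choose ordinals $\gamma_i<\lambda$ and points $x_i\in X$ for $i<\lambda$. Let $\gamma_0=0$, and take suprema at limit stages. Given $\gamma_i$, use Lemma \ref{comeager} to pick $x_i\in X$ that is a Cohen real over $V_{\gamma_i}$. Then pick $\gamma_{i+1}>\gamma_i$ such that $x_i\in V_{\gamma_{i+1}}$. The $x_i$ are distinct, so $L=\{x_i:i<\lambda\}$ has size $\lambda$.

Let $A$ be an analytic linked family, with code $a$. By Theorem \ref{suslin}(\ref{support}), there is a countable $S\subseteq\lambda$ in $V$ such that $a\in V[g\re S]$. The intervals $[\gamma_i,\gamma_{i+1})$ are pairwise disjoint, so only countably many of them meet $S$. It will therefore suffice to show that $x_i\notin A$ whenever $S\cap[\gamma_i,\gamma_{i+1})=\varnothing$.

Fix such an $i$. Let $M=V_{\gamma_i}$ and $T=S\setminus\gamma_{i+1}$. By Theorem \ref{suslin}(\ref{factor}), the sequence $g\re[\gamma_{i+1},\lambda)$ is generic over $V_{\gamma_{i+1}}$. Since $M[x_i]\subseteq V_{\gamma_{i+1}}$, Theorem \ref{suslin}(\ref{restrict}) shows that $g\re T$ is generic over $M[x_i]$. Furthermore $S\subseteq\gamma_i\cup T$, so
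$$
a\in V[g\re S]\subseteq M[g\re T].
$$
Lemma \ref{flip} now gives $x_i\notin A$.
\end{proof}

\section{P-filters in the extension}

In the next theorem, the members of the cover are not required to be subsets of the filter.

\begin{theorem}\label{cover}
In $V_\lambda$, assume that a non-meager $\Pp$-filter $\FF$ is covered by analytic linked families $A_j$ for $j\in J$. Then $|J|\geq\cof([\lambda]^\omega)$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{luzin} to $X=\FF$ to obtain $L\subseteq\FF$. For $j\in J$, let
$$
B_j=\{x\subseteq\omega:z\subseteq^\ast x\text{ for some }z\in A_j\}.
$$
Each $B_j$ is analytic and linked, so each $L\cap B_j$ is countable.

Let $C\subseteq L$ be countable. Since $\FF$ is a $\Pp$-filter, $C$ has a pseudointersection $z\in\FF$. Pick $j\in J$ such that $z\in A_j$. Then $C\subseteq L\cap B_j$. Thus $\{L\cap B_j:j\in J\}$ is a cofinal family of countable subsets of $L$, and $|L|=\lambda$.
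\end{proof}

The same argument gives information even in the absence of large cardinals. Recall that a function between directed sets is \emph{Tukey} if the preimage of every bounded set is bounded. Two directed sets are \emph{Tukey equivalent} if there are Tukey functions in both directions.

\begin{corollary}
Assume that $\lambda^\omega=\lambda$ in $V$. Then, in $V_\lambda$, the directed set $\langle\FF,\supseteq^\ast\rangle$ is Tukey equivalent to $\langle[\cccc]^{\leq\omega},\subseteq\rangle$ for every non-meager $\Pp$-filter $\FF$.
\end{corollary}
\begin{proof}
Notice that $\cccc=\lambda$ in $V_\lambda$. Let $L\subseteq\FF$ be given by Theorem \ref{luzin}, and choose a pseudointersection $z_C\in\FF$ for each countable $C\subseteq L$. If $w\in\FF$ and $w\subseteq^\ast z_C$, then $C$ is contained in the countable set $\{x\in L:w\subseteq^\ast x\}$. So $C\mapsto z_C$ is Tukey. In the other direction, the function $x\mapsto\{x\}$ from $\FF$ to $[\FF]^{\leq\omega}$ is Tukey because $\FF$ is a $\Pp$-filter.
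\end{proof}

Finally, we recall why Theorem \ref{cover} is not vacuous, and why it cannot be improved in these models to the non-existence of non-meager $\Pp$-filters. The argument is well known, and it is based on an idea of Ketonen \cite{ketonen}.

\begin{proposition}\label{ppoint}
There exists a $\Pp$-point in $V_\lambda$.
\end{proposition}
\begin{proof}
For $i<\lambda$, let $M_i=V_{\omega\cdot i}$, and pick $f_i\in\omega^\omega\cap M_{i+1}$ that is unbounded over $M_i$. Working in $V_\lambda$, we will choose an increasing sequence of non-principal ultrafilters $\UU_i$ of the Boolean algebras $\mathcal{P}(\omega)\cap M_i$. At stage $0$ and at limit stages, take any extension of what has been chosen so far.

Given $\UU_i$, associate to each decreasing sequence $\langle x_n:n\in\omega\rangle\in M_i$ of members of $\UU_i$ the set $\bigcup_{n\in\omega}(x_n\cap f_i(n))$. This set belongs to $M_{i+1}$, and it is almost contained in every $x_n$. Consider finitely many such sequences and some $y\in\UU_i$. Let $h(n)$ be the least element of $y\setminus n$ that belongs to the $n$-th term of each sequence. Then $h\in M_i$, so $h(n)<f_i(n)$ for infinitely many $n$. For these $n$, the number $h(n)$ belongs to $y$ and to each of the associated sets. Hence we can choose $\UU_{i+1}\supseteq\UU_i$ that contains all the associated sets.

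Every countable sequence of reals belongs to some $M_i$. It follows that $\bigcup_{i<\lambda}\UU_i$ is a $\Pp$-point.
\end{proof}

By Corollary \ref{concrete}, a positive answer to the first question below would require a construction that sometimes produces filters of character greater than $\cof(\NN)$. By the proof of Proposition \ref{ppoint}, a negative answer cannot come from a finite support iteration of non-trivial ccc posets whose length has uncountable cofinality.

\begin{question}[Just, Mathias, Prikry, Simon]
Does $\ZFC$ prove that a non-meager $\Pp$-filter exists?
\end{question}

\begin{question}
Assume that some $\CB$ filter is the union of at most $\dddd$ analytic subspaces. Must there be a $\CB$ filter of character at most $\dddd$?
\end{question}

\end{document}
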